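# A forcing-free proof that sets of reals in the Chang model are ∞-Borel when ω₁ is supercompact

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikegami and Trang proved in ZF that if $\omega_1$ is supercompact, then every set of reals in the Chang model is ∞-Borel. We give a short, self-contained proof. The main step is closure under projection. It was previously proved with Vopěnka forcing, Lévy collapses and ultraproducts of inner models. Here it follows by considering the smallest definably coded set that contains a given countable set. We also give a direct proof of their theorem that, under the same hypothesis, every tree is weakly homogeneous.

## 1. Introduction

We work in ZF. Let $\mathcal P_{\omega_1}(Y)$ be the set of countable subsets of $Y$. A *fine measure* on it is a countably complete ultrafilter such that each $a\in Y$ belongs to almost every (a.e.) $\sigma$. The measure is *normal* if it is closed under diagonal intersections: if for each $a\in Y$ a property $P(a,\sigma)$ holds for a.e. $\sigma$, then a.e. $\sigma$ satisfies $P(a,\sigma)$ for all $a\in\sigma$.

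The cardinal $\omega_1$ is *supercompact* if every $\mathcal P_{\omega_1}(Y)$ carries a normal fine measure. The *Chang model* is the least inner model of ZF containing every $\omega$-sequence of ordinals.

Our subject is the main technical theorem of [IT], which is Theorem 5 there.

**Theorem A (Ikegami–Trang).** *If $\omega_1$ is supercompact, then every subset of $2^\omega$ in the Chang model is ∞-Borel.*

### Previous work

The simplest proof I know of is the one in [IT, §4]. It adapts Woodin's analysis of ∞-Borel sets in $L(\mathbb R)$, for which see [CK] and [C, §7]. Related results for subsets of $\kappa^\omega$ under $\mathsf{AD}^+$ appear in [CJT].

That proof shows that ∞-Borel sets are closed under projection, and then proceeds by induction along $L(\lambda^\omega)$. It uses:

1. the characterization of ∞-Borel sets by truth in models $L[S,x]$;
2. Vopěnka's genericity theorem for a relativized HOD of each $L(S,\sigma)$;
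3. Lévy collapse forcing over models $L[S,Q_\sigma,x]$, where $Q_\sigma$ is the Vopěnka algebra;
4. Łoś's theorem for ultraproducts of these inner models;
5. a recursion that carries chosen codes through the hierarchy of $L(\lambda^\omega)$.

### What is new

The proof is new, while the theorem and the two-step outline are not. We eliminate (1)–(3). In place of (4) we need only an ultraproduct of propositional codes. In place of (5) we use an induction in which no codes appear.

The main new point is the hull argument of Lemma 3. It is modelled on Marczewski's use of hulls to prove closure under the Suslin operation [K, Theorem 29.13]. Its countable family of definable sets comes from Vopěnka's construction, and its descending sequence is that of the Rasiowa–Sikorski lemma. No theorem about forcing is used.

We assume only the definition and basic properties of relative constructibility, and one standard fact of ZF: the class of sets ordinal definable from a parameter $p$ has a wellordering, and both the class and the wellordering are definable uniformly from $p$. No result of [IT] is assumed.

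Section 6 gives a short independent proof of [IT, Theorem 2], on weak homogeneity, which [IT] deduces from a theorem of Martin and Woodin [MW]. The two determinacy theorems of [IT], Theorems 3 and 4 there, are not treated here.

## 2. Preliminaries

Assume that $\omega_1$ is supercompact. Fix an infinite ordinal $\lambda$, put $X=\lambda^\omega$, and fix a fine measure $\mu$ on $\mathcal P_{\omega_1}(X)$. The first lemma is [IT, Theorem 1].

**Lemma 1.** (a) *DC holds.* (b) *Every wellorderable family of subsets of a countable set is countable.*

*Proof.* (a) Let $R$ be a relation on $Y\neq\emptyset$ such that every point has an $R$-successor. Take a normal fine measure on $\mathcal P_{\omega_1}(Y)$. By fineness and normality, a.e. $\sigma$ is nonempty and contains an $R$-successor of each of its members. Enumerate one such $\sigma$, and repeatedly take the first successor in the enumeration.

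(b) Otherwise there is an uncountable wellordered set $W\subseteq 2^\omega\subseteq X$. Let $w_\sigma$ be the least member of $W\setminus\sigma$. Each digit of $w_\sigma$ is constant $\mu$-a.e. By countable completeness, there is $w$ with $w_\sigma=w$ a.e. Then $w\notin\sigma$ a.e., contradicting fineness. ∎

### Codes

For $n\ge1$, identify $X^n$ with $\lambda^{n\times\omega}$. *Codes* $c$, and the sets $B_c\subseteq X^n$ that they denote, are generated by two rules.

* An *atom* $(i,\alpha)$, with $i\in n\times\omega$ and $\alpha<\lambda$, is a code. It denotes $B_{i,\alpha}=\{z:z(i)=\alpha\}$.
* A sequence $c=\langle c_\xi:\xi<\gamma\rangle$ of codes, of any ordinal length, is a code. It denotes $B_c=X^n\setminus\bigcup_{\xi<\gamma}B_{c_\xi}$.

The two kinds of code are tagged so as to be distinct. A set is *∞-Borel* if it has a code.

The second rule yields both complements and wellordered unions, so this is the usual notion. Unfolding a code gives a labelled wellfounded tree on an ordinal, as in [IT]. A subset of $2^\omega$ that is ∞-Borel in $X$ is also ∞-Borel in $2^\omega$, by interpreting its code there.

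### Good sets

From now on, *definable* means ordinal definable from $\mu$. For $\sigma\in\mathcal P_{\omega_1}(X)$, *$\sigma$-definable* means ordinal definable from the two parameters $\mu$ and $\sigma$. Members of $\sigma$ are not allowed as further parameters.

A set is *good* if it has a definable code, and *$\sigma$-good* if it has a $\sigma$-definable code. Good sets are definable, and their complements are good. Moreover:

> **(U)** The union and the intersection of a definable family of good subsets of $X^n$ are good. The same holds for $\sigma$-definable families of $\sigma$-good sets.

Indeed, take the least definable code of each member of the family, and list these codes in the canonical order. The resulting sequence is a definable code for the complement of the union. Intersections follow by taking complements. The proof with $\sigma$ is identical.

## 3. Limits

**Lemma 2.** *Let $\sigma\mapsto A_\sigma\subseteq X^n$ be a definable function such that each $A_\sigma$ is $\sigma$-good. Then*
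$$\lim A_\sigma=\{x:x\in A_\sigma\text{ for $\mu$-a.e. }\sigma\}$$
*is good.*

*Proof.* The function sending $\sigma$ to the least $\sigma$-definable code of $A_\sigma$ is definable. Fix a limit ordinal $\theta>\lambda$ such that all these codes lie in $V_\theta$.

Consider all a.e. defined functions $c:\sigma\mapsto c_\sigma$ into the codes in $V_\theta$, identifying functions that agree a.e. It suffices to construct a definable operation $c\mapsto c^*$ with
$$B_{c^*}=\lim B_{c_\sigma}.$$

Write $d\prec c$ if $d_\sigma$ is a term of the sequence $c_\sigma$ for a.e. $\sigma$. This relation is wellfounded. Otherwise DC and countable completeness would give an infinite descending sequence of codes at a single $\sigma$. We define $c^*$ by recursion on $\prec$.

Suppose that $c_\sigma$ is a.e. an atom $(i_\sigma,\alpha_\sigma)$. By countable completeness, $i_\sigma$ has an a.e. constant value $i$. If $\alpha_\sigma$ has an a.e. constant value $\alpha$, put $c^*=(i,\alpha)$. If not, the limit is empty, and we let $c^*$ be the code $\langle\langle\rangle\rangle$ of $\emptyset$.

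Otherwise $c_\sigma=\langle c_{\sigma,\xi}:\xi<\gamma_\sigma\rangle$ a.e. The classes of functions $f$ with $f(\sigma)<\gamma_\sigma$ a.e. are wellordered by a.e. comparison, again by DC and countable completeness. Put $c^f_\sigma=c_{\sigma,f(\sigma)}$, so that $c^f\prec c$. Let $c^*$ list the codes $(c^f)^*$ in this wellorder. Then
$$
\begin{aligned}
x\notin\lim B_{c_\sigma}
&\iff \text{for a.e. $\sigma$ there is $\xi<\gamma_\sigma$ with }x\in B_{c_{\sigma,\xi}}\\
&\iff \text{there is $f$ with }x\in\lim B_{c^f_\sigma}\\
&\iff x\notin B_{c^*}.
\end{aligned}
$$
For the second equivalence, let $f(\sigma)$ be the least suitable $\xi$. The third is the induction hypothesis. ∎

## 4. Projections

Let $\pi:X^{n+1}\to X^n$ be the projection that forgets the last coordinate.

**Lemma 3.** *If $A\subseteq X^{n+1}$ is good, then $\pi[A]$ is good.*

*Proof.* For $\sigma\in\mathcal P_{\omega_1}(X)$ and $\sigma$-definable $q\subseteq\sigma^{n+1}$, define the *hull*
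$$H_\sigma(q)=\bigcap\{E\subseteq X^n: E\text{ is $\sigma$-good and }\pi[q]\subseteq E\}.$$
By (U), this is the smallest $\sigma$-good set containing $\pi[q]$. We shall show that for every $\sigma$,
$$\pi[A\cap\sigma^{n+1}]\ \subseteq\ H_\sigma(A\cap\sigma^{n+1})\ \subseteq\ \pi[A].\tag{1}$$
By fineness, (1) gives $\pi[A]=\lim H_\sigma(A\cap\sigma^{n+1})$, which is good by Lemma 2.

Only the second inclusion in (1) needs proof. Fix $\sigma$ and $x\in H_\sigma(A\cap\sigma^{n+1})$. We find $z\in A$ with $\pi(z)=x$.

*A descending sequence.* Let $Q$ be the family of $\sigma$-definable subsets of $\sigma^{n+1}$. It is wellorderable, hence countable by Lemma 1(b). For the same reason, $Q$ has only countably many $\sigma$-definable subfamilies. Let $D_0,D_1,\dots$ list those that cover $\sigma^{n+1}$. For $q\in Q$ and $k<\omega$,
$$H_\sigma(q)\subseteq\bigcup_{r\in D_k}H_\sigma(q\cap r),\tag{2}$$
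because the right side contains $\pi[q]$ and is $\sigma$-good by (U).

Put $q_0=A\cap\sigma^{n+1}$. Using (2), recursively let $q_{k+1}=q_k\cap r$ for the least $r\in D_k$ with $x\in H_\sigma(q_k\cap r)$. Thus $x\in H_\sigma(q_k)$ for every $k$. Since $H_\sigma(\emptyset)=\emptyset$, every $q_k$ is nonempty.

Call a subset of $X^{n+1}$ *large* if it contains some $q_k$. Then:

* Any two large sets intersect.
* Every definable ordinal-indexed sequence of sets covering $X^{n+1}$ has a large term, because the traces of its terms on $\sigma^{n+1}$ form one of the $D_k$.

*The point $z$.* By these two properties, for each $i\in(n+1)\times\omega$ there is exactly one $\alpha<\lambda$ such that $B_{i,\alpha}$ is large. Call it $z(i)$. This defines $z\in X^{n+1}$. We claim that for every definable code $c$,
$$z\in B_c\iff B_c\text{ is large}.\tag{3}$$

For atoms this is the definition of $z$. Let $c=\langle c_\xi:\xi<\gamma\rangle$. Each $c_\xi$ is definable. The set $B_c$ is disjoint from every $B_{c_\xi}$, and together these sets cover $X^{n+1}$. So $B_c$ is large if and only if no $B_{c_\xi}$ is large. This proves (3) by induction.

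The set $A$ is good and contains $q_0$, so $z\in A$ by (3).

Finally, let $i\in n\times\omega$, and take $k$ with $q_k\subseteq B_{i,z(i)}$. The $\sigma$-good set $\{w\in X^n:w(i)=z(i)\}$ contains $\pi[q_k]$. It therefore contains $H_\sigma(q_k)$, and hence $x$. So $x(i)=z(i)$ for all $i\in n\times\omega$, that is, $\pi(z)=x$. ∎

## 5. Proof of Theorem A

Let $T$ be the transitive closure of $\omega\times\lambda$. Its members are ordinals or finite sets, so $T\cap X=\emptyset$. The model $L(X)$ is the union of the transitive sets
$$M_0=T\cup X,\qquad M_{\alpha+1}=\operatorname{Def}(M_\alpha),\qquad M_\delta=\bigcup_{\alpha<\delta}M_\alpha\quad(\delta\text{ limit}).$$

For $x\in X$, define its columns by $(x)_k(m)=x(2^k(2m+1))$. Every finite tuple from $X$ has the form $((x)_1,\dots,(x)_k)$ for some $x$.

Define sets $N_\alpha$ of functions from $X$ to $M_\alpha$ as follows.

* $N_0$ consists of the identity and the constant functions with values in $T$.
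* At limits, take unions.
* $N_{\alpha+1}$ consists of $N_\alpha$ and all functions
$$x\mapsto\{u\in M_\alpha:M_\alpha\models\varphi(u,f_1((x)_1),\dots,f_k((x)_k))\},$$
where $\varphi$ is a formula and $f_1,\dots,f_k\in N_\alpha$.

By induction, $N_\alpha$ and each of its members are definable, and every element of $M_\alpha$ is a value of some member of $N_\alpha$.

**Lemma 4.** *For every $\alpha$, every formula $\varphi$ and all $f_1,\dots,f_n\in N_\alpha$, the set*
$$S_\alpha(\varphi,\bar f)=\{\bar x\in X^n:M_\alpha\models\varphi(f_1(x_1),\dots,f_n(x_n))\}$$
*is good.*

*Proof.* Goodness is preserved by adding dummy variables, and by substituting variables or their columns for variables, since these operations only relabel atoms. By extensionality, we may assume that $\varphi$ does not use equality.

We use induction on $\alpha$ and, for fixed $\alpha$, induction on $\varphi$. Boolean connectives are immediate. The existential step follows from Lemma 3 and (U), since
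$$S_\alpha(\exists v\,\varphi,\bar f)=\bigcup_{g\in N_\alpha}\pi[S_\alpha(\varphi,\bar f,g)].$$
It remains to show that $E=\{(x,y):f(x)\in g(y)\}$ is good for $f,g\in N_\alpha$.

Let $\alpha=0$. If $f$ is the identity, then $E$ is empty, since $g(y)\subseteq T$. If $f$ is constant, then $E$ is $\emptyset$, or $X^2$, or a set of the form $\{(x,y):y(m)=\xi\}$.

If $\alpha$ is a limit, then $f$ and $g$ both occur at an earlier stage, and the induction hypothesis applies.

Let $\alpha=\beta+1$. We can write
$$f(x)=\{u\in M_\beta:M_\beta\models\varphi_f(u,\bar p_f(x))\},$$
where $\bar p_f(x)$ is a fixed finite list of terms $h(x)$ or $h((x)_k)$ with $h\in N_\beta$. (If $f\in N_\beta$, use the formula $u\in f(x)$.) Write $g$ in the same way. Then $f(x)\in g(y)$ if and only if
$$M_\beta\models\exists v\,\bigl[\varphi_g(v,\bar p_g(y))\wedge\forall u\,\bigl(u\in v\leftrightarrow\varphi_f(u,\bar p_f(x))\bigr)\bigr].$$
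This relation is good by the induction hypothesis for $\beta$ and substitution. ∎

Now let $A\subseteq X$ belong to $L(X)$. Write $A=f(a)$ with $f\in N_\alpha$ and $a\in X$. Since the identity is in $N_\alpha$, Lemma 4 gives a code for $\{(x,y):x\in f(y)\}$. In this code, replace each atom "$y(m)=\xi$" by a code for $X$ if $a(m)=\xi$, and by a code for $\emptyset$ otherwise. The result is a code for $A$.

As $\lambda$ was arbitrary, we have shown that **for every infinite $\lambda$, every subset of $\lambda^\omega$ in $L(\lambda^\omega)$ is ∞-Borel.**

It remains to recall why every set in the Chang model lies in some $L(\lambda^\omega)$. Put $C_0=\emptyset$ and
$$C_{\alpha+1}=\operatorname{Def}(C_\alpha)\cup\{x\in\mathrm{Ord}^\omega:x\subseteq C_\alpha\},$$
taking unions at limits. This is a continuous increasing hierarchy of transitive sets. Its union satisfies ZF by the same reflection argument as for $L$. The union contains $\mathrm{Ord}^\omega$, so it includes the Chang model.

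Given $\theta$, take an infinite $\lambda$ with $C_\theta\cap\mathrm{Ord}\subseteq\lambda$. The construction up to $\theta$ uses only sequences from $\lambda^\omega$, so it is absolute to $L(\lambda^\omega)$. Hence $C_\theta\subseteq L(\lambda^\omega)$. This proves Theorem A. ∎

Normality was used only to obtain DC. The statement in bold therefore holds for a given $\lambda$ in ZF + DC whenever $\mathcal P_{\omega_1}(\lambda^\omega)$ carries a fine measure.

## 6. Supplement: weak homogeneity

This section uses only Lemma 1(a). Here a *measure* is a countably complete ultrafilter, possibly principal, on some $\lambda^n$. A *tower* is a sequence of measures $m_n$ on $\lambda^n$ such that $m_{n+1}$ projects to $m_n$ under restriction. It is *countably complete* if, whenever $A_n\in m_n$ for all $n$, there is a *thread*: some $f\in\lambda^\omega$ with $f{\restriction}n\in A_n$ for all $n$.

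For a tree $T$ on $\omega\times\lambda$, put $T_s=\{t:(s,t)\in T\}$. The tree is *weakly homogeneous* if there are countable sets $\mathcal M_s$ of measures concentrating on $T_s$, for $s\in\omega^{<\omega}$, such that each $x\in p[T]$ has a countably complete tower with $m_n\in\mathcal M_{x\restriction n}$ for all $n$.

**Theorem B (Ikegami–Trang).** *If $\omega_1$ is supercompact, then every tree on $\omega\times\lambda$ is weakly homogeneous.*

Averaging canonical counterexamples to obtain a countably complete tower is an idea from [MW]. Our counterexamples are simply leftmost branches.

We use the following standard criterion. Given a tower, use DC to identify each ultrapower of the ordinals by $m_n$ with the ordinals. Let $j_n$ be the natural map from the $n$th ultrapower to the next. The tower fails to be countably complete if and only if there are ordinals $\alpha_n$ with
$$j_n(\alpha_n)>\alpha_{n+1}\quad\text{for all }n.\tag{4}$$

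To see this, suppose that functions $g_n$ represent such ordinals. Then the sets $\{t\in\lambda^{n+1}:g_n(t{\restriction}n)>g_{n+1}(t)\}$ have measure one and no thread. Conversely, suppose that the sets $A_n\in m_n$ have no thread. Then the tree $\{t:\forall k\le|t|\ (t{\restriction}k\in A_k)\}$ is wellfounded, and its rank function on level $n$ represents a suitable $\alpha_n$.

*Proof of Theorem B.* Let $Y$ consist of all measures and all subsets of $\lambda^{<\omega}$. Take a normal fine measure on $\mathcal P_{\omega_1}(Y)$, to which "a.e." now refers.

For $\sigma\in\mathcal P_{\omega_1}(Y)$ and $t\in\lambda^n$, consider the measures $m\in\sigma$ on $\lambda^n$ such that $t\in A$ for all $A\in m\cap\sigma$. If there is exactly one, call it $m(\sigma,t)$.

**Claim.** *Let $\sigma\mapsto t_\sigma\in\lambda^n$ be defined a.e., and let $m=\{A\subseteq\lambda^n:t_\sigma\in A\text{ a.e.}\}$. Then $m(\sigma,t_\sigma)=m$ a.e.*

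By fineness and normality, for a.e. $\sigma$ we have $m\in\sigma$ and $t_\sigma\in A$ for all $A\in m\cap\sigma$. Any other measure $m'$ on $\lambda^n$ contains a set $A\notin m$, and then $A\in\sigma$ and $t_\sigma\notin A$ for a.e. $\sigma$. By normality, for a.e. $\sigma$, every such $m'\in\sigma$ is excluded in this way. This proves the claim.

Call $f\in\lambda^\omega$ *$\sigma$-bad* unless all the measures $m(\sigma,f{\restriction}n)$ are defined and form a countably complete tower. If a $\sigma$-bad sequence exists, we can specify one, $f_\sigma$, without choice:

* If some $f$ gives an undefined measure or a failure of projection, this is witnessed by a finite initial segment of $f$. Take the least such finite sequence and extend it by zeros.
* Otherwise every $f$ gives a tower. The pairs $(f,\langle\alpha_n\rangle)$ satisfying (4) are then the infinite branches of a tree on $\lambda\times\mathrm{Ord}$ determined by $\sigma$. Restrict it to $\lambda\times\theta$ for the least $\theta$ that leaves a branch, and take the first coordinate of the leftmost branch.

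Suppose that a.e. $\sigma$ has a $\sigma$-bad sequence. Put
$$m_n=\{A\subseteq\lambda^n:f_\sigma{\restriction}n\in A\text{ a.e.}\}.$$
These measures form a tower. It is countably complete, because if $A_n\in m_n$ for all $n$, then $f_\sigma$ is a thread for a.e. $\sigma$. By the claim and countable completeness, a.e. $\sigma$ satisfies $m(\sigma,f_\sigma{\restriction}n)=m_n$ for all $n$. This contradicts the badness of $f_\sigma$.

Given $T$, we can therefore fix a $\sigma$ that has no bad sequence and contains each of the countably many sets $\lambda^{|s|}\setminus T_s$. Let $\mathcal M_s$ be the set of measures in $\sigma$ that concentrate on $T_s$.

If $(x,f)$ is a branch of $T$, then the measures $m(\sigma,f{\restriction}n)$ form a countably complete tower. The $n$th measure cannot contain $\lambda^n\setminus T_{x\restriction n}$, since this set belongs to $\sigma$ and omits $f{\restriction}n$. So it lies in $\mathcal M_{x\restriction n}$. ∎

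## References

[C] W. Chan, *An introduction to combinatorics of determinacy*, arXiv:1906.04344.

[CJT] W. Chan, S. Jackson and N. Trang, *∞-Borel codes in natural models of $\mathsf{AD}^+$*, preprint, 2024.

[CK] A. E. Caicedo and R. Ketchersid, *A trichotomy theorem in natural models of $\mathsf{AD}^+$*, in *Set Theory and Its Applications*, Contemporary Mathematics 533, American Mathematical Society, 2011.

[IT] D. Ikegami and N. Trang, *On supercompactness of $\omega_1$*, arXiv:1904.01815. Numbering follows the version of April 2019.

[K] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[MW] D. A. Martin and W. H. Woodin, *Weakly homogeneous trees*, in *Games, Scales, and Suslin Cardinals: The Cabal Seminar, Volume I*, Cambridge University Press, 2008.
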